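\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Symplectic pairs and triples with prescribed fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely presented group is the fundamental group of a
closed six-manifold that is locally a product of three symplectic surfaces.
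It follows that the de Rham decomposition theorem has no analogue for
symplectic pairs: in every even dimension at least six, and for all possible
ranks, there are symplectic pairs on closed simply connected manifolds that
are not products. The same is true for contact-symplectic pairs in dimension
seven and for contact pairs in dimension eight.
\end{abstract}

\maketitle

\section{Introduction}

Two non-zero closed $2$-forms of constant ranks whose kernels are
complementary form a symplectic pair, in the terminology of Bande and
Kotschick~\cite{BK}. Near each point such a pair is a product of two
symplectic manifolds. We say that the pair \emph{splits} if its two
foliations, lifted to the universal covering, are the foliations by the
factors of a global product. In this paper we show that symplectic pairs on
closed manifolds need not split, not even when the manifold is simply
connected. This follows from a realization theorem for the most restrictive
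structure of this kind, in which all local factors are surfaces. Our main
result, Theorem~\ref{t:main}, is that \emph{every finitely presented group is
the fundamental group of a closed six-manifold with three closed $2$-forms of
rank two whose wedge product is a volume form}. For the trivial group we
obtain six-manifolds that are not homotopy equivalent to any product.

There are good reasons to expect the opposite. A Riemannian local product
splits by the theorem of de Rham, and Blumenthal and Hebda~\cite{BlH} showed
that one totally geodesic foliation with integrable orthogonal complement is
enough. Beauville~\cite{Bea} conjectured a splitting theorem for
complementary holomorphic foliations of compact K\"ahler manifolds. The two
foliations of a symplectic pair have invariant transverse volume forms, and
they are orthogonal and minimal for suitable metrics~\cite{BK}. The pairs on
flat bundles, such as those of Kotschick and Morita~\cite{KM}, split. So do
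those on irreducible quotients of the polydisk, although these manifolds are
not finitely covered by products. Bande and Ghiggini~\cite{BG} proved a
rigidity theorem for pairs on four-manifolds containing a symplectic sphere
of non-negative square. They also pointed out how few obstructions to the
existence of symplectic pairs are known. Our result shows that from dimension
six on the fundamental group gives no obstruction, however finely the tangent
bundle is decomposed. We know of no earlier example of a symplectic pair on a
closed manifold that does not split.

The model for Theorem~\ref{t:main} is Gompf's theorem~\cite{Gompf} that all
finitely presented groups occur for closed symplectic four-manifolds.
Multiplying his manifolds by $S^{2}$ gives pairs with any fundamental group,
but these split. Gompf kills loops by summing with a rational elliptic
surface, which is not locally a product of surfaces, so we need another
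mechanism. We observe that a Hamiltonian perturbation is not the only way to
change the foliations without changing the manifold: suitable closed
transversals of codimension two can be turned into leaves. This produces a
closed four-dimensional leaf containing two loops which commute in the
ambient manifold, but not in the leaf. We then glue in a flat bundle over
this leaf for which the monodromies along the two loops do not commute. This
forces the fundamental group of the fiber to die, and the collapse can be
propagated to all unwanted generators.

Several ingredients are borrowed. Perturbing a Lagrangian torus by a product
of closed one-forms is a device of Gompf~\cite{Gompf}, and his sum was
adapted to pairs in~\cite{BK}. Lemma~\ref{l:leaf} is a variant of the
inflation procedure of Lalonde and McDuff~\cite{LM}. Our twists are special
cases of Luttinger surgery~\cite{Lut,ADK} and of its coisotropic version,
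due to Baldridge and Kirk~\cite{BaK}. The use of dual tori to control the
meridians of such surgeries is familiar from the work of Fintushel, Park and
Stern~\cite{FPS}. The collapse resembles that of a non-developable triangle
of groups, cf.~\cite{St}.

In Section~\ref{s:con} we describe the constructions, and obtain a pair on
$T^{4}$ that does not split. Section~\ref{s:pi} contains the proof of the
main theorem. Section~\ref{s:metric} is about compatible metrics, and in
Section~\ref{s:applic} we deduce the consequences for symplectic,
contact-symplectic and contact pairs. The collapse uses three factors, and
we make no claim about the fundamental groups of four-manifolds with
symplectic pairs.

\section{Constructions of symplectic tuples}\label{s:con}

\begin{definition}
A \emph{symplectic $n$-tuple} on a manifold of dimension $2n$ consists of
closed $2$-forms $\omega_{1},\ldots,\omega_{n}$ such that
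$\omega_{i}\wedge\omega_{i}=0$ for all $i$ and
$\omega_{1}\wedge\cdots\wedge\omega_{n}$ is a volume form. For $n=3$ we speak
of a \emph{symplectic triple}.
\end{definition}

Each $\omega_{i}$ has rank two, and by Darboux's theorem there are local
coordinates in which $\omega_{i}=dx_{i}\wedge dy_{i}$ for all $i$. Thus the
manifold is locally a product of $n$ symplectic surfaces. We write $\FF_{i}$
for the two-dimensional foliation $\bigcap_{j\neq i}\Ker\omega_{j}$, which is
complementary to $\Ker\omega_{i}$. Dividing the forms into two non-empty
groups and adding up each group gives a symplectic pair.

\subsection{Handles and flat bundles}\label{ss:handles}

Let $S$ be a surface with an area form $\omega_{S}$. A \emph{handle} in $S$
is an embedded compact torus with one hole $H$, together with two simple
closed curves $a$, $b$ in its interior which meet once, transversely. For
every handle we fix an open collar $R=(0,1)\times S^{1}$ of
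$a=\{\frac12\}\times S^{1}$, with oriented coordinates $(\tau,s)$, whose
closure is an annulus in the interior of $H$. We also fix the following.
\begin{itemize}
\item A closed one-form $\sigma$ with integral periods, supported in the
interior of $H$ and equal to $ds$ on $R$. To find it, extend $s$ to a
circle-valued function on the closed-up torus which is constant near the
missing disk.
\item A smooth function $t\colon S\rightarrow\bR/\bZ$ which vanishes outside
$R$, and on $R$ is a function of $\tau$ with positive derivative, increasing
from $0$ to $1$ and equal to $\frac12$ on $a$.
\end{itemize}
Then
\begin{equation}\label{eq:h}
dt\wedge\sigma=h\,\omega_{S}\ ,\qquad\text{with $h>0$ on $R$ and $h=0$
elsewhere.}
\end{equation}
Near $a$ we can write $\omega_{S}=dx\wedge ds$, where $x$ is a defining
function for $a$.

\begin{lemma}\label{l:flux}
Let $(S,\omega_{1})$ be a symplectic surface and
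$(P,\omega_{2},\ldots,\omega_{n})$ a manifold with a symplectic tuple. Let
$\rho$ be a closed one-form on $S$, and let $\sigma_{j}$ be closed one-forms
on $P$ with $\sigma_{j}\wedge\omega_{j}=0$. Then $\omega_{1}$ and the forms
$\omega_{j}+\sigma_{j}\wedge\rho$, $j\geq 2$, are a symplectic tuple on
$S\times P$.
\end{lemma}
\begin{proof}
The new forms are closed and have square zero. The wedge product of all the
forms is unchanged, because $\omega_{1}\wedge\rho=0$.
\end{proof}

Geometrically, the trivial bundle over $S$ has been given a flat connection
with abelian holonomy.

\subsection{Turning a transversal into a leaf}

\begin{lemma}\label{l:leaf}
Let $(\omega_{1},\ldots,\omega_{n})$ be a symplectic tuple, and let $N$ be a
closed connected submanifold which, in a neighbourhood $U$, is the regular
zero set of a map $(x,y)\colon U\rightarrow\bR^{2}$. Assume that
$\omega_{1}=dx\wedge\eta$ on $U$ for a closed one-form $\eta$, and that
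$\Omega=\omega_{2}\wedge\cdots\wedge\omega_{n}$ restricts to a volume form on
$N$.

Then $\omega_{1}$ can be changed on a compact subset of $U$ so as to obtain a
symplectic tuple for which $N$ is a leaf of $\Ker\omega_{1}$. For small $r$
the tube $\{x^{2}+y^{2}\leq r^{2}\}$ is then isomorphic to $N\times D^{2}$
with a product tuple, and $(x,y)$ is the projection to $D^{2}$. The class
$[\omega_{1}]$ changes by a rational multiple of the Poincar\'e dual of $N$.
\end{lemma}
\begin{proof}
Choose a compact tube around $N$, fibering over a disk $\Delta$ under
$(x,y)$, on which $dx\wedge dy\wedge\Omega\neq0$. After changing the sign of
$y$ if necessary, this form is a positive multiple of
$\omega_{1}\wedge\Omega$. Let $f$ be a function on $\Delta$ which vanishes
near the origin and equals $x$ near the boundary. Let $g\geq0$ be a function
with compact support in the interior of $\Delta$, equal to $1$ on the support
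of $f-x$. On the tube we set
$$
\omega_{1}'=df\wedge\eta+Cg\,dx\wedge dy\ .
$$
This form is closed and equals $\omega_{1}$ near the boundary. Its square
vanishes because $df\wedge dx\wedge dy=0$. Outside the support of $f-x$ the
form $\omega_{1}'\wedge\Omega$ is positive for all $C>0$, and on this compact
set it is positive for large $C$. We take $C$ large and such that
$C\int_{\Delta}g\,dx\wedge dy$ is rational. This gives the assertion about
the cohomology class, since $df\wedge\eta-\omega_{1}=d((f-x)\eta)$.

Near $N$ we have $\omega_{1}'=C\,dx\wedge dy$. The foliation
$\FF_{1}=\Ker\Omega$ is transverse to the compact fibers of $(x,y)$, so it is
a flat connection over a disk and trivializes the tube. For $j\geq2$ the form
$\omega_{j}$ is closed and its kernel contains $\FF_{1}$. In this
trivialization it is therefore pulled back from $N$.
\end{proof}

Given a product tube $N\times D^{2}$, we may replace the disk by any compact
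surface with one boundary component, carrying an area form that agrees with
the given one on a collar. Given two isomorphic leaves with product tubes, we
may likewise replace the two disks by an annulus. Both operations preserve
symplectic tuples. They are instances of the Gompf sum,
cf.~\cite[Subsection 3.2]{BK}.

\subsection{Twists}\label{ss:twists}

Suppose that an open subset of a manifold with a symplectic tuple is a
product $S\times P$, where $S$ is a surface carrying one of the forms and $P$
carries the others. Let $c\subset S$ be a simple closed curve and
$W\subset P$ a closed connected two-sided hypersurface. Choose a small
annulus $\nu(c)$ around $c$ and an area-preserving Dehn twist supported in
its interior. Cut along $\nu(c)\times W$, and reglue by the product of this
Dehn twist with the identity of a collar of $W$. The gluing map preserves all
the forms, so the result has a symplectic tuple. We call this the
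\emph{twist along the locus $c\times W$ with direction $c$}.

Topologically, a tubular neighbourhood $c\times W\times D^{2}$ of the locus
is removed and glued back. The new meridian disk is attached along
$\mu c^{\pm1}$, where $\mu$ is the old meridian and $c$ is pushed off in the
product coordinates, cf.~\cite{ADK}.

\begin{lemma}\label{l:twist}
Let $M$ be obtained from $M'$ by twists along finitely many disjoint loci.
\begin{enumerate}
\item Suppose that a torus $S^{1}\times S^{1}\subset M'$ meets the union of
the loci transversely and in exactly one point, and that a circle
$S^{1}\times\{*\}$ or $\{*\}\times S^{1}$ missing the loci is null-homotopic
in $M$. Then the meridian of the locus through that point is null-homotopic
in $M$.
\item If all the meridians are null-homotopic in $M$, then $\pi_{1}(M)$ is
the quotient of $\pi_{1}(M')$ by the normal closure of the directions of the
twists.
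\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the punctured torus shows that the meridian is a commutator with one
trivial entry. For (2), let $X$ be the complement of the loci. By van
Kampen's theorem, $\pi_{1}(M')$ is obtained from $\pi_{1}(X)$ by killing the
elements $\mu$, and $\pi_{1}(M)$ by killing the elements $\mu c^{\pm1}$. If
the $\mu$ are trivial in $\pi_{1}(M)$, then this group is also obtained by
killing all $\mu$ and all $c$.
\end{proof}

\subsection{Four-dimensional examples}

The first two lemmas already give pairs that do not split.

\begin{proposition}\label{p:four}
A product of two closed oriented surfaces of positive genus, for instance
$T^{4}$, has a symplectic pair whose two foliations have closed leaves that
are disjoint from each other. This pair does not split.
\end{proposition}
\begin{proof}
Choose handles $H'$ and $H''$ in the two factors, with curves $a'$, $a''$ and
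one-forms $\sigma'$, $\sigma''$. Let $\omega'$ and $\omega''$ be the area
forms. By Lemma~\ref{l:flux}, the forms $\omega'$ and
$\omega''+\sigma''\wedge\sigma'$ are a symplectic pair. The second form
restricts to an area form on the torus $T=a'\times a''$, and near $T$ the
first is $dx\wedge ds$. By Lemma~\ref{l:leaf} we can change $\omega'$ so that
$T$ becomes a leaf of its kernel foliation.

Outside $H'\times H''$ the pair is still the product pair. Hence, for
$q\notin H''$, the copy of the first factor over $q$ is a closed leaf of the
other foliation, and it misses $T$. For a pair that splits, every leaf of one
foliation meets every leaf of the other.
\end{proof}

\begin{example}\label{ex:Q}
Let $B$ be a closed oriented surface of genus $k+1$ with an area form, and
let $H_{0},\ldots,H_{k}$ be disjoint handles in $B$, with curves $a_{j}$,
$b_{j}$. Apply Proposition~\ref{p:four} to $B\times B$, using $H_{0}$ in both
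factors. Take two copies of the result, labelled by $\eps=\pm$, and form
their sum $Q$ along the leaves $T=a_{0}\times a_{0}$, which we identify by
the identity. We denote the symplectic pair on $Q$ by
$(\omega_{2},\omega_{3})$. The manifold $Q$ contains two disjoint open
subsets
$$
Q^{\eps}=(B\times B)\setminus(H_{0}\times H_{0})\ ,
$$
on which $\omega_{2}$ and $\omega_{3}$ are the pullbacks of the area form
from the first and from the second factor.

For $\delta\in\{a_{j},b_{j}\}$ and $q\notin H_{0}$, let
$\delta'=\delta\times\{q\}$ and $\delta''=\{q\}\times\delta$. The free
homotopy classes of these loops in $Q^{\eps}$ do not depend on $q$. Let $\DD$
be the collection of all these classes, in both $Q^{+}$ and $Q^{-}$, with the
exception of $a_{0}'$ and $a_{0}''$ in $Q^{-}$.

The torus $b_{0}\times b_{0}$ meets $T$ once, so the meridian of $T$ is a
commutator of conjugates of $b_{0}'$ and $b_{0}''$. Modulo this meridian,
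$\pi_{1}(Q)$ is the amalgam of two copies of $\pi_{1}(B\times B)$ over
$\pi_{1}(T)$. It follows that $\DD$ normally generates $\pi_{1}(Q)$, and that
it is a basis of $H_{1}(Q;\bZ)$. Note also that $\chi(Q)=2\chi(B)^{2}$.
\end{example}

\section{Fundamental groups}\label{s:pi}

We can now state the main result.

\begin{theorem}\label{t:main}
For every finitely presented group $\Gamma$ there is a closed connected
six-manifold $M$ with a symplectic triple $(\omega_{1},\omega_{2},\omega_{3})$
such that $\pi_{1}(M)\cong\Gamma$. Moreover, $\chi(M)<0$, and
$\Ker\omega_{1}$ has a closed leaf whose fundamental group contains an
element of infinite order that is trivial in $\pi_{1}(M)$.
\end{theorem}

The proof takes up the rest of this section. We start from a product
$A\times Q$, where $A$ is a surface and $Q$ is as in Example~\ref{ex:Q}. We
create four closed leaves, perform a sum along each of them, and then twist.

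\subsection{The two factors}\label{ss:factors}

We choose a closed oriented surface $A$ with four disjoint handles
$K_{i}^{\eps}$, where $i\in\{1,3\}$ and $\eps=\pm$, and with non-separating
simple closed curves $c_{1},\ldots,c_{m}$, such that:
\begin{itemize}
\item eight of the $c_{j}$ are the curves of the four handles, and the others
are disjoint from these handles;
\item the quotient of $\pi_{1}(A)$ by the normal closure of the $c_{j}$ is
isomorphic to $\Gamma$.
\end{itemize}
The $c_{j}$ are allowed to intersect each other.

To see that this is possible, note that $\Gamma$ has a finite presentation in
which every relator is a primitive element of the free group. Indeed, a
relator $w$ can be replaced by a new generator $z$ and the two relators $z$
and $zw$. Realize the free group as the fundamental group of a handlebody.
Every automorphism of this group is induced by a diffeomorphism, because
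Nielsen moves are induced by handle slides and flips. Hence every primitive
element is represented, up to conjugacy, by a non-separating simple closed
curve on the boundary. Take such curves for the relators, together with a
complete system of meridians, and form the connected sum of the boundary with
four tori away from all these curves. If $\Gamma$ is trivial, we simply take
$A$ of genus four and $m=8$.

For each $j$ choose a sign $\eps_{j}$, subject only to the condition
\begin{equation}\label{eq:sign}
\eps_{j}=-\eps\quad\text{if}\quad c_{j}\subset K_{i}^{\eps}\ .
\end{equation}
Let $Q$ be the manifold of Example~\ref{ex:Q} with $k=m+4$. Fix an area form
$\omega_{1}$ on $A$, and give $A\times Q$ the product triple.

\subsection{Four closed leaves}\label{ss:leaves}

Fix $i\in\{1,3\}$ and $\eps=\pm$. Let $R$, $\sigma$, $t$, $h$ be the data of
Subsection~\ref{ss:handles} for the handle $H_{i}\subset B$. Let $\sigma'$
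and $\sigma''$ be the pullbacks of $\sigma$ to $Q^{\eps}$ from the two
factors. They have compact support in $Q^{\eps}$, and we extend them by zero
to $Q$. Let $\gamma$ be the $a$-curve of the handle $K_{i}^{\eps}\subset A$,
and let $\rho$ be the closed one-form associated with this handle. By
Lemma~\ref{l:flux} we may replace $\omega_{2}$ and $\omega_{3}$ by
$$
\tilde\omega_{2}=\omega_{2}+\sigma'\wedge\rho\ ,\qquad
\tilde\omega_{3}=\omega_{3}+\sigma''\wedge\rho\ .
$$

Consider the function $y(p,q)=t(p)+t(q)-\frac12$ on $B\times B$, with values
in $\bR/\bZ$, and its zero set $Y$. At each point of $Y$ at least one of $p$
and $q$ lies in $R$. Therefore $Y$ is a closed smooth hypersurface in
$Q^{\eps}$. It is connected, being the union of $(B\setminus R)\times a_{i}$,
of $a_{i}\times(B\setminus R)$, and of two copies of $T^{2}\times[0,1]$ which
join these two pieces. We set
$$
N=N_{i}^{\eps}=\gamma\times Y\subset K_{i}^{\eps}\times Q^{\eps}\ .
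$$

We have
$$
\tilde\omega_{2}\wedge\tilde\omega_{3}=\omega_{2}\wedge\omega_{3}+
(\sigma'\wedge\omega_{3}+\omega_{2}\wedge\sigma'')\wedge\rho\ .
$$
The first summand vanishes on $N$, since $Y$ has dimension three. The form
$\rho$ has no zeros on $\gamma$, and by~\eqref{eq:h}
$$
dy\wedge(\sigma'\wedge\omega_{3}+\omega_{2}\wedge\sigma'')
=\bigl(h(p)+h(q)\bigr)\,\omega_{2}\wedge\omega_{3}\ ,
$$
which has no zeros along $Y$. Thus $\tilde\omega_{2}\wedge\tilde\omega_{3}$
is a volume form on $N$. Near $\gamma$ we have $\omega_{1}=dx\wedge ds$, so
Lemma~\ref{l:leaf} applies to $N$ and the functions $(x,y)$. After changing
$\omega_{1}$, the submanifold $N$ is a leaf with a product tube
$N\times D^{2}=\{x^{2}+y^{2}\leq r^{2}\}$.

All these changes take place in $K_{i}^{\eps}\times Q^{\eps}$, so we can make
them independently for the four values of $(i,\eps)$. We then replace each of
the four disks $D^{2}$ by a torus with one hole $\Sigma$. Call the resulting
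closed manifold $M'$. It has a symplectic triple.

We record three features of $N$. First, let $*\in\partial\Sigma=\partial
D^{2}$ be the point $(r,0)$, and let $\hat\gamma=\{x=r\}$, a curve parallel
to $\gamma$. Then $N\times\{*\}$ is the leaf $\hat\gamma\times Y$. The
identification of this leaf with $N$ given by the product structure is
homotopic to the obvious one, since both maps are homotopic in the tube to
the inclusion of $N$. The set $\hat\gamma\times Q^{\eps}$ misses the interior
of the tube, so it is contained in $M'$.

Second, for $j\neq i$ the leaf $N$ contains $\gamma\times H_{j}\times a_{i}$
and $\gamma\times a_{i}\times H_{j}$. On each of these sets the induced pair
is the product of the area form on $H_{j}$ and an area form on the torus
$\gamma\times a_{i}$. For $\delta\in\{a_{j},b_{j}\}$ we define the
\emph{walls}
$$
W(\delta')=\gamma\times\delta\times a_{i}\ ,\qquad
W(\delta'')=\gamma\times a_{i}\times\delta\ .
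$$
Two different walls are disjoint unless they come from $a_{j}$ and $b_{j}$ in
the same factor. The complement of any collection of walls is connected,
because $H_{j}\setminus(a_{j}\cup b_{j})$ is a collar of $\partial H_{j}$.
For each wall there is a loop in $N$ which crosses it once and misses all the
other walls, namely a parallel copy of the other curve of the handle.

The third feature is the reason for the choice of $Y$.

\begin{lemma}\label{l:commute}
There are loops $\lambda'$ and $\lambda''$ in $Y$, with a common base point,
such that:
\begin{enumerate}
\item their commutator is null-homotopic in $Q^{\eps}$;
\item as loops in $N$, the first crosses $W(b_{i+1}')$ once, and the second
crosses $W(b_{i+1}'')$ once. Neither meets the other of these two walls, or
any wall coming from a handle $H_{j}$ with $j\neq i,i+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L\subset B$ be the union of $a_{i+1}$ and an embedded arc from a point
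$e\in a_{i}$ to $a_{i+1}$. We choose the arc so that it leaves $R$ along a
line $s=\mathrm{const}$ and does not return, misses $b_{i+1}$, and misses all
handles other than $H_{i}$ and $H_{i+1}$. Then $L\times L\subset Q^{\eps}$.

The intersection $Y\cap(L\times L)$ consists of $(L\setminus R)\times\{e\}$,
of $\{e\}\times(L\setminus R)$, and of an arc joining them. This connected
graph contains the two circles $a_{i+1}\times\{e\}$ and
$\{e\}\times a_{i+1}$. Let $\lambda'$ and $\lambda''$ go once around these
circles, and join them to a base point within the graph. Then (2) holds, and
(1) holds because $\pi_{1}(L\times L)=\bZ^{2}$ is abelian.
\end{proof}

\subsection{The twists}

Let $u$ and $v$ be the two curves of the handle $\Sigma$, and let $\bar u$ be
a parallel copy of $u$, disjoint from it. We perform the following twists on
$M'$.
\begin{enumerate}
\item[(I)] In each of the four pieces $N_{i}^{\eps}\times\Sigma$, we twist
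along $W(b_{i+1}')\times u$ with direction $u$, and along
$W(b_{i+1}'')\times v$ with direction $v$.
\item[(II)] Let $\delta\in\DD$ be a class in $Q^{\eps}$ coming from the
handle $H_{j}$. Put $i=3$ if $j\in\{1,2\}$, and $i=1$ otherwise, so that
$j\neq i,i+1$. In $N_{i}^{\eps}\times\Sigma$ we twist along
$W(\delta)\times w$ with direction $\delta$. Here $w=u$ if $\delta$ comes
from $a_{j}$, and $w=\bar u$ if it comes from $b_{j}$.
\item[(III)] For $j=1,\ldots,m$ let $W_{j}=a_{j+4}\times B\subset
Q^{\eps_{j}}$. We twist along $c_{j}\times W_{j}$ with direction $c_{j}$.
\end{enumerate}

Each locus has a product neighbourhood as required in
Subsection~\ref{ss:twists}. For (I) this is clear. For (II) we use the second
feature of $N$ above, with $S$ the interior of $H_{j}$ and $P$ the product of
the torus $\gamma\times a_{i}$ with the interior of $\Sigma$. For (III),
condition~\eqref{eq:sign} shows that the locus is disjoint from all the sets
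$K_{i}^{\eps}\times Q^{\eps}$, and outside these the triple is still the
product triple of $A\times Q$.

The loci are pairwise disjoint. Those of type (III) are disjoint from each
other because the $W_{j}$ are, and they miss the pieces
$N_{i}^{\eps}\times\Sigma$. Within such a piece two of the walls we use can
meet only if they come from $a_{j}$ and $b_{j}$ in (II), and then the curves
$u$ and $\bar u$ are disjoint.

Let $M$ be the resulting closed manifold with its symplectic triple, and let
$X\subset M\cap M'$ be the complement of small open neighbourhoods of the
loci.

\subsection{The collapse}

We call a loop \emph{dead} if it is null-homotopic in $M$.

\begin{lemma}\label{l:collapse}
Let $N$ be one of the four leaves. If $n\in N$ lies outside the
neighbourhoods of the walls used in (I) and (II), then every loop in
$\{n\}\times\Sigma$ is dead.
\end{lemma}
\begin{proof}
Such points $n$ form a connected set, so it suffices to treat one of them.
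Let $N_{0}\subset N$ be the complement of the neighbourhoods of the walls
used in (II). The twists of type (I) turn $N_{0}\times\Sigma$ into a
$\Sigma$-bundle over $N_{0}$, which is contained in $M$ and has the section
$N_{0}\times\{*\}$. Regard the loops $\lambda'$ and $\lambda''$ of
Lemma~\ref{l:commute} as loops in this section. By part (2) of that lemma,
the monodromies along them are Dehn twists about $u$ and about $v$. For
suitable free generators of $\pi_{1}(\Sigma,*)$, again called $u$ and $v$,
these twists or their inverses induce the automorphisms
$$
\phi\colon\ u\mapsto u\ ,\ \ v\mapsto vu\ ;\qquad\qquad
\psi\colon\ u\mapsto uv\ ,\ \ v\mapsto v\ .
$$
After replacing $\lambda'$ or $\lambda''$ by its inverse if necessary, we
thus have
$$
\lambda' z\lambda'^{-1}=\phi(z)\ ,\qquad\lambda''z\lambda''^{-1}=\psi(z)
$$
in $\pi_{1}(M)$, for all $z\in\pi_{1}(\Sigma,*)$.

The section lies in $N\times\{*\}=\hat\gamma\times Y$, and
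$\hat\gamma\times Q^{\eps}$ is contained in $X$. By part (1) of
Lemma~\ref{l:commute}, the elements $\lambda'$ and $\lambda''$ commute in
$\pi_{1}(M)$. Hence $\phi\psi(z)=\psi\phi(z)$ in $\pi_{1}(M)$ for all $z$.
For $z=u$ this reads $uvu=uv$, and for $z=v$ it reads $vu=vuv$. Therefore $u$
and $v$ are dead.
\end{proof}

\begin{lemma}\label{l:meridians}
The meridians of all the loci are dead.
\end{lemma}
\begin{proof}
A locus of type (I) or (II) has the form $W\times w\subset N\times\Sigma$.
Take a loop in $N$ which crosses $W$ once and misses all other walls, and a
loop in $\Sigma$ which crosses $w$ once. Their product is a torus meeting the
union of the loci in exactly one point. Its second factor is dead by
Lemma~\ref{l:collapse}, so the meridian is dead by Lemma~\ref{l:twist}.

Now consider the locus $c_{j}\times W_{j}$. Put $\eps=\eps_{j}$ and
$N=N_{1}^{\eps}$. By what we have just shown, the homomorphism from the
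fundamental group of $X\cap(N\times\Sigma)$ to $\pi_{1}(M)$ factors through
$\pi_{1}(N\times\Sigma)$. It kills the directions of the twists in this
piece, by the relations $\mu c^{\pm1}=1$. One of these directions is
$b_{j+4}'$. Looking at its copy in $N\times\{*\}=\hat\gamma\times Y$, we see
that the loop
$$
\{z\}\times b_{j+4}\times\{q\}\ ,\qquad z\in\hat\gamma\ ,\quad q\in a_{1}\ ,
$$
is dead. As $\{z\}\times Q^{\eps}$ is contained in $X$, we may move $q$ to a
point outside $H_{1}\cup H_{3}$.

For this $q$, let $\beta=b_{j+4}\times\{q\}\subset Q^{\eps}$. The loop
$\beta$ misses the four hypersurfaces $Y$, it crosses $W_{j}$ once, and it
misses $W_{l}$ for $l\neq j$. Hence $A\times\beta$ is disjoint from the four
tubes, and the only locus it meets is $c_{j}\times W_{j}$, in a copy of
$c_{j}$. By~\eqref{eq:sign} the point $z$ is not on $c_{j}$. Since
$A\setminus c_{j}$ is connected, $\{z'\}\times\beta$ is dead for every $z'$
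outside the chosen neighbourhood of $c_{j}$. We now apply
Lemma~\ref{l:twist} to the product of $\beta$ with a loop in $A$ that crosses
$c_{j}$ once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemmas~\ref{l:twist} and~\ref{l:meridians}, $\pi_{1}(M)$ is obtained from
$\pi_{1}(M')$ by killing the directions of all the twists. Killing those of
type (I) kills the four groups $\pi_{1}(\Sigma)$. By van Kampen's theorem
this has the same effect as replacing each $\Sigma$ by a disk again, so the
quotient is $\pi_{1}(A)\times\pi_{1}(Q)$. The directions of type (II) are the
elements of $\DD$, which normally generate $\pi_{1}(Q)$. Finally, killing the
curves $c_{j}$ in $\pi_{1}(A)$ leaves $\Gamma$.

The leaves $N$ and the loci all have a circle factor. The sums and twists
therefore do not change the Euler characteristic, and
$\chi(M)=2\chi(A)\chi(B)^{2}<0$. The closed leaves $\hat\gamma\times Y$ of
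$\Ker\omega_{1}$ survive in $M$. In each of them the loop $\hat\gamma$ has
infinite order, and it is dead because $\gamma$ is one of the $c_{j}$.
\end{proof}

\begin{remark}
We may add further handles to $A$ and include their curves among the $c_{j}$.
This makes $|\chi(M)|$ arbitrarily large, so every $\Gamma$ occurs for
infinitely many homotopy types. Multiplying by copies of $S^{2}$ realizes
$\Gamma$ by a symplectic $n$-tuple for every $n\geq3$.
\end{remark}

\section{Compatible metrics}\label{s:metric}

The foliations of a symplectic pair can always be made orthogonal and
minimal~\cite[Section 4]{BK}. Our examples show that in de Rham's theorem
totally geodesic foliations cannot be replaced by minimal ones, even for
almost K\"ahler metrics.

\begin{theorem}\label{t:metric}
There is a closed simply connected almost K\"ahler six-manifold whose tangent
bundle is the orthogonal sum of three foliations by pseudoholomorphic curves,
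such that these foliations and their pairwise sums are integrable with
minimal leaves, and which is not homotopy equivalent to a product of closed
manifolds of positive dimensions.
\end{theorem}
\begin{proof}
Let $M$ be given by Theorem~\ref{t:main} for the trivial group. On each
$T\FF_{i}$ choose a complex structure compatible with $\omega_{i}$. The
direct sum is compatible with $\omega_{1}+\omega_{2}+\omega_{3}$, and the
$\FF_{i}$ are orthogonal for the associated almost K\"ahler metric. The
leaves of $\FF_{i}$ are calibrated by $\omega_{i}$, and those of
$\FF_{i}\oplus\FF_{j}$ by $\omega_{i}\wedge\omega_{j}$. Hence they are
minimal.

The factors of a product homotopy equivalent to $M$ would be simply
connected. They would thus be either two homotopy three-spheres, or $S^{2}$
and a simply connected four-manifold. In both cases the Euler characteristic
is non-negative, whereas $\chi(M)<0$.
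\end{proof}

\begin{remark}
On this manifold there is no metric for which $\FF_{1}$ and $\Ker\omega_{1}$
are orthogonal and one of them is totally geodesic. Otherwise the theorem of
Blumenthal and Hebda~\cite{BlH} would exhibit $M$ as the product of two
leaves.
\end{remark}

\section{Some applications}\label{s:applic}

\subsection{Symplectic pairs of arbitrary ranks}

\begin{theorem}\label{t:pairs}
Let $k,l\geq1$ with $k+l\geq3$, and let $\Gamma$ be a finitely presented
group. Then there is a closed manifold with fundamental group $\Gamma$
carrying a symplectic pair of ranks $2k$ and $2l$ that does not split. In
particular, for all such ranks there are pairs on closed simply connected
manifolds which are not products.
\end{theorem}
\begin{proof}
We may assume that $l\geq2$. Let $M$ be as in Theorem~\ref{t:main}. On
$M\times\bC P^{k-1}\times\bC P^{l-2}$, add the Fubini--Study form of the
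second factor to $\omega_{1}$, and that of the third factor to
$\omega_{2}+\omega_{3}$. This is a symplectic pair of the required ranks.

If a pair splits, then the leaves in the universal covering are simply
connected, and so the fundamental group of every leaf injects into that of
the manifold. This fails for the product of $\bC P^{l-2}$ with the closed
leaf in Theorem~\ref{t:main}.
\end{proof}

By Proposition~\ref{p:four}, pairs that do not split also exist for the
remaining ranks $k=l=1$.

\subsection{Contact-symplectic and contact pairs}

To apply the Boothby--Wang construction we need integral cohomology classes.
As stressed in~\cite{BK}, this cannot be arranged by a generic perturbation,
and has to be checked in each example.

\begin{proposition}\label{p:int}
For the trivial group, the triple in Theorem~\ref{t:main} can be chosen so
that all three classes $[\omega_{i}]$ are integral.
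\end{proposition}
\begin{proof}
After rescaling the forms, it suffices to make the classes rational. Give $A$
and $B$ rational areas. In each sum, choose the area of the inserted annulus
or punctured torus to differ from the total area of the removed disks by a
rational number. Our uses of Lemmas~\ref{l:flux} and~\ref{l:leaf} change the
classes by rational classes.

By the Mayer--Vietoris sequence, $H_{2}(Q)$ is generated by cycles lying in
one of the two summands and by one surface of genus two. This surface is
formed from the two punctured tori $b_{0}\times b_{0}$ and the inserted
annulus. All these cycles have rational periods, so the triple on $A\times Q$
has rational classes. Pinching each $\Sigma$ to a disk defines a map
$M'\rightarrow A\times Q$. The classes on $M'$ are the pullbacks of those on
$A\times Q$, except that $[\omega_{1}]$ differs from its pullback by rational
multiples of the Poincar\'e duals of the four leaves. They are therefore
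rational.

For the trivial group $A$ has genus four, and $c_{1},\ldots,c_{8}$ are a
basis of $H_{1}(A)$. The directions of all the twists then form a basis of
$$
H_{1}(M')=H_{1}(\Sigma)^{\oplus4}\oplus H_{1}(Q)\oplus H_{1}(A)\ .
$$
The group $H_{2}(M,X)$ is freely generated by the new meridian disks. Their
boundaries $\mu c^{\pm1}$ are linearly independent in $H_{1}(X)$, because
they are so in $H_{1}(M')$. Hence $H_{2}(X)\rightarrow H_{2}(M)$ is
surjective. On $X$ the forms of $M$ agree with those of $M'$, so their
periods are rational.
\end{proof}

We refer to~\cite{BK,BH} for contact-symplectic and contact pairs. Each of
these structures has two complementary characteristic foliations. We use the
following result from~\cite[Section 2]{BK}. Let $(\eta_{1},\eta_{2})$ be a
symplectic pair on a closed manifold with both classes integral, and let
$\alpha_{i}$ be a connection form with curvature $\eta_{i}$ on the circle
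bundle with Euler class $[\eta_{i}]$. Then $(\alpha_{1},\eta_{2})$ is a
contact-symplectic pair on the first circle bundle, and
$(\alpha_{1},\alpha_{2})$ is a contact pair on the fiber product of the two
circle bundles.

\begin{theorem}
There exist a closed simply connected seven-manifold with a
contact-symplectic pair, and a closed simply connected eight-manifold with a
contact pair, for which the characteristic foliations are not the foliations
by the factors of a product.
\end{theorem}
\begin{proof}
Take $M$ as in Proposition~\ref{p:int}, with $\eta_{1}=\omega_{1}$ and
$\eta_{2}=\omega_{2}+\omega_{3}$. The classes $[\eta_{1}]$ and $[\eta_{2}]$
are linearly independent, since $\eta_{1}^{2}=0$ and
$\eta_{1}\wedge\eta_{2}^{2}$ is a volume form. As $M$ is simply connected,
the homotopy sequence shows that the two total spaces above have finite
fundamental groups. We lift the pairs to their universal coverings, which are
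closed manifolds.

In both cases the leaves of the characteristic foliation
$\Ker(\alpha_{1}\wedge d\alpha_{1})$ submerse onto leaves of
$\Ker\omega_{1}$. Consider a leaf lying over the closed leaf of
Theorem~\ref{t:main}. If it is compact, then it fibers over that leaf with
compact fibers, and so its fundamental group is infinite. In a product of
closed simply connected manifolds, however, all the leaves are compact and
simply connected.
\end{proof}

\end{document}
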